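# Which curves admit a smooth parametrization?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the continuous curves in an arbitrary Banach space that become $C^n$, $C^{k,\alpha}$, $C^\infty$, or $n$ times differentiable after a homeomorphic change of variable. Beyond second order this problem was open even for plane curves. For $C^n$ the criterion is the finiteness of one geometric integral, whose $n$-th power is comparable to the least possible $C^n$ norm, with constants depending only on $n$. We deduce that finitely many real functions can be made smooth by a common change of variable if and only if every two of them can.

## 1. Introduction

Let $X$ be a real Banach space and let $f:[0,1]\to X$ be continuous. A *parametrization* of $f$ is a map $f\circ h$, where $h$ is an increasing homeomorphism of a compact interval onto $[0,1]$. When does $f$ have a parametrization of prescribed smoothness? The derivative is allowed to vanish, so the curve may have infinitely many corners, cusps and spirals.

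### Previous results

The first-order problem goes back to Ward, Zahorski, Choquet and Tolstov; see [DZ1].

For $X=\mathbb R$, Laczkovich and Preiss [LP] and Lebedev [Le] solved the $C^n$ and $C^{k,\alpha}$ problems. Duda [D1] solved the problem of $n$ times differentiable parametrizations.

For vector-valued curves the known results stop at order two. Duda [D2] treated twice differentiable parametrizations. Duda and Zajíček treated $C^2$ parametrizations in spaces with an equivalent Fréchet smooth norm [DZ1], as well as the classes $C^{1,\alpha}$ [DZ2] and $C^{1,\mathrm{BV}}$ [DZ3]. They write in [DZ1]:

> "We were not able to solve the vector-valued problem of $C^n$ parametrization for $n\ge3$ (even for $X=\mathbb R^2$). It seems to us that if there is a satisfactory solution of this problem, then it requires some new ideas."

To my knowledge the problem has remained open. We solve it in all orders and in all Banach spaces.

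In Euclidean or Hilbert space the answer is as follows. Suppose for simplicity that $f$ is constant on no interval and has finite length $L$. Let $F:[0,L]\to X$ be its arc-length parametrization. Let $R(x)$ be the supremum of those $r>0$ for which $F$ is $C^n$ on $(x-r,x+r)\subset(0,L)$ and $\|F^{(n)}\|\le r^{1-n}$ there, with $\sup\emptyset=0$. Then, for $n\ge2$,
$$
f\text{ has a }C^n\text{ parametrization}\iff\int_0^L R(x)^{\frac1n-1}\,dx<\infty. \tag{1}
$$
In a general Banach space arc length need not be a smooth parameter, so we use linear coordinates instead.

### Definitions

Write a real number $s>1$ as $s=k+\alpha$, with $k\in\mathbb N$ and $0<\alpha\le1$. For a map $g$ on an interval $J$ put
$$
[g]_{s,J}=\sup_{t\ne u}\frac{\|g^{(k)}(t)-g^{(k)}(u)\|}{|t-u|^\alpha},\qquad
\|g\|_{s,J}=\max\Big\{[g]_{s,J},\ \max_{1\le j\le k}\sup_J\|g^{(j)}\|\Big\}.
$$
We omit $J$ when it is the whole domain. If $g\in C^n$, then $[g]_n=\sup\|g^{(n)}\|$.

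Fix one of the following classes $\mathcal C$, and an exponent $s$ for it.

| Class $\mathcal C$ | Exponent $s$ |
|---|---|
| $C^{k,\alpha}$, $k\ge1$, $0<\alpha\le 1$ | $k+\alpha$ |
| $C^n$, $n\ge2$ | $n$ |
| $C^\infty$ | any integer $\ge2$ |
| $D^n$ ($n$ times differentiable), $n\ge3$ | $n-1$ |

On open sets, membership in $\mathcal C$ is understood locally. Each class is stable under composition and under inversion of real functions with nonvanishing derivative.

Finite length is necessary even for a $C^1$ parametrization. We therefore assume that $f$ has length $L\in(0,\infty)$. Let $v(t)$ be the length of $f|_{[0,t]}$, and define $F:[0,L]\to X$ by $f=F\circ v$. A point $x$ is a *pause* if $v^{-1}(x)$ is a nondegenerate interval.

Let $I\subset(0,L)$ be an open interval without pauses. A *chart* on $I$ is a pair $(\xi,G)$ such that $\xi\in X^*$, $\|\xi\|=1$, the function $\xi F=\xi\circ F$ is strictly increasing on $I$, and
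$$G=F\circ(\xi F|_I)^{-1}\in\mathcal C.$$
The *singular set* $S\subset[0,L]$ consists of the points that lie in no interval with a chart. It is closed and contains $0$, $L$ and all pauses.

Call $I$ *$s$-tame*, or just *tame*, if it has a chart with
$$\|G'\|\le2,\qquad [G]_s\le|I|^{1-s}.$$
Thus a tame arc, magnified to unit length, is a graph of bounded smoothness. Define
$$
\rho_s(x)=\sup\{r>0:(x-r,x+r)\text{ is }s\text{-tame}\},\qquad
\mu_s(E)=\int_E\rho_s(x)^{\frac1s-1}\,dx.
$$
The integrand is $+\infty$ where $\rho_s=0$. These objects depend on $\mathcal C$, but not on how $f$ is parametrized.

### Results

**Theorem A.** Let $\mathcal C=C^n$ or $C^{k,\alpha}$. Then $f$ has a parametrization in $\mathcal C$ if and only if $\mu_s([0,L])<\infty$. Moreover,
$$
C_s^{-1}\mu_s([0,L])^s\le\inf_g\|g\|_{s,[0,1]}\le C_s\,\mu_s([0,L])^s,
$$
where $g$ ranges over the parametrizations on $[0,1]$ that belong to $\mathcal C$, and $C_s$ depends only on $s$.

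**Theorem B.** Let $\mathcal C=C^\infty$. Then $f$ has a $C^\infty$ parametrization if and only if $\mu_n([0,L])<\infty$ for every integer $n\ge2$.

**Theorem C.** Let $\mathcal C=D^n$, $n\ge3$. Then $f$ has an $n$ times differentiable parametrization if and only if $\mu_{n-1}([0,L])<\infty$ and $S$ is a countable union of closed sets $E_i\supset\{0,L\}$ such that, for each $i$,
$$
\sum_{J\text{ a component of }[0,L]\setminus E_i}\mu_{n-1}(J)^{\frac{n-1}{n}}<\infty. \tag{2}
$$

In all three theorems, the parametrization $g=f\circ h$ can be chosen so that $g'(t)=0$ exactly when $v(h(t))\in S$. If $f$ is constant on no interval, we also obtain $g'\ne0$ almost everywhere.

**Theorem D.** Let $\mathcal C$ be any of the four classes, and let $f_1,\dots,f_d:[0,1]\to\mathbb R$ be continuous, $d\ge2$. Suppose that for each pair $i<j$ there is a homeomorphism $h_{ij}$ of $[0,1]$ with $f_i\circ h_{ij},\,f_j\circ h_{ij}\in\mathcal C$. Then there is one homeomorphism $h$ with $f_1\circ h,\dots,f_d\circ h\in\mathcal C$.

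Section 8 derives (1), expresses the integral as a fractional variation, and gives examples.

The main new ingredient is Proposition 2. Its proof combines a stopping-time argument, in the style of Fefferman and Phong [FP], with a descent on the order of the dominant derivative. It is related in spirit to the higher-order Glaeser inequalities of [GG]. The pieces it produces resemble the "bounded curves" of Yomdin theory [B]. Allotting time $\ell^{1/s}$ to an arc of length $\ell$ is the idea of [LP, Le, DZ1], and crossing junctions at a small positive speed comes from [DZ1]. Condition (2) is modelled on [D1, D2].

## 2. Preliminaries

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $s$. The notation $[x,y]$ means the closed interval between $x$ and $y$, in either order. We use two standard estimates, with constants independent of $X$.

**(E1)** If $|J|\ge1$, then $\|g\|_{s,J}\le C(\operatorname{diam}g(J)+[g]_{s,J})$. For real $g$ this follows from Taylor's formula and the equivalence of norms on polynomials of degree at most $k$. The Hahn–Banach theorem gives the general case.

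**(E2)** For real $\phi$, the quantity $\|g\circ\phi\|_s$ is bounded in terms of $s$, $\|g\|_s$ and $\|\phi\|_s$. If $|\phi'|\ge b>0$, then $\|\phi^{-1}\|_s$ is bounded in terms of $s$, $b$ and $\|\phi\|_s$. Both statements follow from the chain rule.

In any chart $\xi G$ is the identity, so $\|G'\|\ge1$. On a tame interval we therefore have
$$\tfrac12|x-x'|\le|\xi F(x)-\xi F(x')|\le|x-x'|.$$
Together with (E1), this gives
$$
\|G\|_s\le C\quad\text{for the chart of a tame interval of length }2. \tag{3}
$$

Open subintervals of tame intervals are tame. Hence $\rho_s$ is $1$-Lipschitz. On a tame interval $I$ we have $\rho_s\ge\operatorname{dist}(\cdot,\partial I)$, so
$$
\mu_s(I)\le2s\,|I|^{1/s}\qquad(I\text{ tame}). \tag{4}
$$
Replacing $f$ by $\lambda f$, with $\lambda>0$, preserves tameness of corresponding intervals. It multiplies $\rho_s$ by $\lambda$ and $\mu_s$ by $\lambda^{1/s}$.

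Whenever $g=f\circ h$ parametrizes $f$, or the restriction of $f$ to an interval, we write $\sigma=v\circ h$. If $g$ is $C^1$, then $\sigma'=\|g'\|$.

**Lemma 1.** For each $A\ge1$ there is $\eta=\eta(s,A)>0$ with the following property. Let $g\in\mathcal C$ parametrize a subarc of $f$ on an interval $J$, with $\|g'\|\ge1/A$ everywhere and $\|g\|_s\le A$. Then $\sigma(J')$ is tame for every open interval $J'\subset J$ of length at most $\eta$.

*Proof.* Since $\sigma'>0$, the interval $\sigma(J')$ is open and has no pauses. Choose $t_0\in J'$, put $b=\|g'(t_0)\|$, and choose $\xi$ of norm one with $\xi g'(t_0)=b$.

If $\eta\le1$ and $A\eta^\alpha\le1/(3A)$, then $\|g'-g'(t_0)\|\le b/3$ on $J'$. Thus $\xi g'\ge2b/3$ and $\|g'\|\le4b/3$ there. The map $G=g\circ(\xi g|_{J'})^{-1}$ belongs to $\mathcal C$ and satisfies $\|G'\|\le2$. By (E2), $[G]_s\le C(s,A)$.

Since $|\sigma(J')|\le A\eta$, it suffices to require also that $C(s,A)\le(A\eta)^{1-s}$. ∎

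Applying the lemma locally to charts shows that $S=\{\rho_s=0\}$. In particular, if $\mu_s$ is finite, then $|S|=0$ and $\mu_s(S)=0$. The lemma also shows that a parametrization $g\in\mathcal C$ on $[0,1]$ satisfies
$$
g'=0\quad\text{on }\sigma^{-1}(S)\cap(0,1). \tag{5}
$$

## 3. The a priori estimate

**Proposition 2.** If $g\in\mathcal C$ parametrizes a subarc of $f$ on a compact interval $J$, then
$$
\mu_s(\sigma(J))\le C\big(\operatorname{diam}g(J)+|J|^s[g]_{s,J}\big)^{1/s}.
$$

The assertion is trivial for constant $g$. Otherwise, by (E1) and rescaling of time and space, it suffices to prove $\mu_s(\sigma(J))\le C$ when $J=[0,1]$ and $\|g\|_s\le1$. We assume this throughout the section.

Let $1\le m\le k$ and $A\ge1$. A nondegenerate compact interval $K\subset[0,1]$ has *type $(m,A)$* if, with $a=\min_K\|g^{(m)}\|$,
$$
|K|^{s-m}\le Aa,\qquad |K|^{j-m}\max_K\|g^{(j)}\|\le Aa\quad(m\le j\le k). \tag{6}
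$$
On such an interval the $m$-th derivative dominates all higher ones.

**Lemma 3 (descent).** Let $K$ have type $(m,A)$, with $m\ge2$. Up to a finite set, $K$ is a union of countably many intervals $H$ of type $(m-1,5A)$ such that
$$\sum_H|H|^{1/s}\le C(s,A)|K|^{1/s}.$$

*Proof.* Choose $N=N(s,A)$ with $AN^{-\alpha}\le1/2$, and divide $K$ into $N$ equal closed intervals. On each of them, say $K'$, any two values of $g^{(m)}$ differ by at most $AaN^{-\alpha}\le a/2$. For $m<k$ this follows from (6) with $j=m+1$. For $m=k$ it follows from $[g]_s\le1$ and the first inequality in (6). Integrating gives
$$\|g^{(m-1)}(t)-g^{(m-1)}(u)\|\ge\tfrac a2|t-u|\qquad(t,u\in K').$$
Let $t_0$ minimize $\|g^{(m-1)}\|$ on $K'$. By the triangle inequality,
$$\|g^{(m-1)}(t)\|\ge\tfrac a4|t-t_0|\qquad(t\in K').$$

By repeated halving, divide each component of $K'\setminus\{t_0\}$ into compact intervals $H$ with $|H|=\operatorname{dist}(H,t_0)$. Their lengths form geometric sequences, which gives the bound on $\sum|H|^{1/s}$.

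Put $a_H=\min_H\|g^{(m-1)}\|$, so that $a|H|\le4a_H$. By (6),
$$\max_H\|g^{(m-1)}\|\le a_H+Aa|H|\le5Aa_H.$$
Again by (6), each of the numbers $|H|^{s-m+1}$ and $|H|^{j-m+1}\max_H\|g^{(j)}\|$, for $m\le j\le k$, is at most $Aa|H|\le4Aa_H$. Thus $H$ has type $(m-1,5A)$. ∎

*Proof of Proposition 2.* Call a closed dyadic interval $Q\subset[0,1]$ *slow* if
$$
\max_Q\|g^{(j)}\|\le(k+2-j)|Q|^{s-j}\qquad(1\le j\le k). \tag{7}
$$
The interval $[0,1]$ is slow. Let $\mathcal Q$ be the family of maximal dyadic intervals that are not slow. They do not overlap, and they cover $\{g'\ne0\}$ because $s>1$.

Fix $Q\in\mathcal Q$. Its parent is slow, so with $A_0=(k+1)2^s$,
$$
\max_Q\|g^{(j)}\|\le A_0|Q|^{s-j}\qquad(1\le j\le k). \tag{8}
$$
Let $m$ be the largest index for which (7) fails. Any two values of $g^{(m)}$ on $Q$ differ by at most $(k+1-m)|Q|^{s-m}$. Here we use (7) with $j=m+1$ if $m<k$, and $[g]_s\le1$ if $m=k$. Hence $\min_Q\|g^{(m)}\|\ge|Q|^{s-m}$. By (8), $Q$ has type $(m,A_0)$.

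Apply Lemma 3 successively $m-1$ times. Up to a countable set, $Q$ becomes a union of intervals $K$ of type $(1,5^kA_0)$ with $\sum|K|^{1/s}\le C|Q|^{1/s}$.

For such an interval $K=[t_0,t_0+\ell]$, put $a=\min_K\|g'\|$. The map
$$\theta\mapsto g(t_0+\ell\theta)/(a\ell),\qquad 0\le\theta\le1,$$
satisfies the hypotheses of Lemma 1 for the dilated curve, with $A=5^kA_0$. So we can cut $K$ into boundedly many equal parts whose interiors have tame images under $\sigma$.

We have now covered $Q$, up to a countable set, by open intervals $H\subset Q$ such that $\sigma(H)$ is tame and $\sum|H|^{1/s}\le C|Q|^{1/s}$. By (8), $|\sigma(H)|\le A_0|Q|^{s-1}|H|$. Therefore (4) gives
$$
\mu_s(\sigma(Q))\le C|Q|^{1-1/s}\sum_H|H|^{1/s}\le C|Q|.
$$
Finally, $\sigma(\{g'=0\})$ is Lebesgue null, because $\sigma$ is $C^1$ and $\sigma'=\|g'\|$. Summing over $\mathcal Q$ finishes the proof. ∎

## 4. Constructing parametrizations

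Assume in this section that $|S|=0$, and put $U=[0,L]\setminus S$.

A *tame partition* is a family $\mathcal I$ of nonoverlapping nondegenerate compact intervals, together with an exponent $s(I)$ for each member, such that:

- the union of $\mathcal I$ is $U$, and $\mathcal I$ is locally finite in $U$;
- the open interval $2I$, concentric with $I$ and twice as long, is $s(I)$-tame.

The exponent varies with $I$ only when $\mathcal C=C^\infty$. Every member has a left and a right neighbour. We write $I\to\infty$ for limits along complements of finite subfamilies of $\mathcal I$.

**Whitney partitions.** Let $\mathcal W_s$ consist of the maximal closed dyadic subintervals $I$ of $[0,L]$ with $2|I|\le\min_I\rho_s$. Maximality and the Lipschitz property give
$$2|I|\le\rho_s\le6|I|\quad\text{on }I.$$
Thus $\mathcal W_s$ is a tame partition. For $I\in\mathcal W_s$ and a neighbour $I'$ we have $|I|\le3|I'|$, and
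$$
\mu_s(I)\le|I|^{1/s}\le6\mu_s(I),\qquad \mu_s(I)\le18\mu_s(I'). \tag{9}
$$

**Lemma 4.** There are constants $B_s\ge1$, depending only on $s$, with the following property. Let $\mathcal I$ be a tame partition, and let $(\tau_I)_{I\in\mathcal I}$ be positive and summable. Then $f$ has a parametrization $g$ on an interval $[0,T]$, with $T\le2\sum\tau_I$, such that the sets $T_I=\sigma^{-1}(I)$ and $Z=\sigma^{-1}(S)$ satisfy:

1. $|T_I|=\tau_I$, and $|Z|=0$ if there are no pauses.
2. Off $Z$, the map $g$ belongs to $\mathcal C$ and $g'\ne0$.
3. With $s=s(I)=k+\alpha$,
$$
\sup_{T_I}\|g^{(j)}\|\le B_s|I|\tau_I^{-j}\quad(1\le j\le k),\qquad [g]_{s,T_I}\le B_s|I|\tau_I^{-s}. \tag{10}
$$

For the classes $C^n$, $C^\infty$ and $D^n$, the last inequality says that the derivative bound also holds for $j=s$.

*Proof.* For each endpoint $a$ of a member of $\mathcal I$, fix a chart $(\xi_a,G_a)$ near $a$. For small $|u|$ put $\gamma_a(u)=G_a(\xi_aF(a)+u)$.

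Fix also two smooth functions $w,\chi$ on $[0,1]$. We require $w=0$ on $[0,\frac18]$, $w=1$ on $[\frac78,1]$, and $w'>0$ in between. We require $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,1]$.

Let $I=[a,b]\in\mathcal I$, and let $(\xi,G)$ be a chart showing that $2I$ is tame. Near $0$, the function $\phi_a=\xi\gamma_a-\xi F(a)$ is increasing and belongs to $\mathcal C$, and $\phi_a(0)=0$. Since $\gamma_a=G(\xi F(a)+\phi_a)$ and $\gamma_a'\ne0$, we have $\phi_a'>0$. Define $\phi_b$ in the same way. For small $\varepsilon_a,\varepsilon_b>0$ and $0\le\theta\le1$, put
$$
\begin{aligned}
\psi(\theta)={}&\xi F(a)+\big(\xi F(b)-\xi F(a)\big)w(\theta)\\
&+\chi(\theta)\,\phi_a(\varepsilon_a\tau_I\theta)+\chi(1-\theta)\,\phi_b\big(\varepsilon_b\tau_I(\theta-1)\big).
\end{aligned}
$$
Then $\psi'>0$ on $[0,\frac14]\cup[\frac34,1]$. The last two terms tend to zero in $\|\cdot\|_s$ as $\varepsilon_a,\varepsilon_b\to0$. For all sufficiently small values, therefore, $\psi'>0$ on $[0,1]$ and $\|\psi\|_s\le C|I|$. Each endpoint belongs to just two intervals, so we can choose one number $\varepsilon_a$ that works for both.

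The map $g_I(t)=G(\psi(t/\tau_I))$, for $0\le t\le\tau_I$, belongs to $\mathcal C$ and has nonzero derivative. It satisfies (10), by (3) and (E2) after dilating to $|I|=1$. It equals $\gamma_a(\varepsilon_at)$ near $0$ and $\gamma_b(\varepsilon_b(t-\tau_I))$ near $\tau_I$. Consequently, the maps for neighbouring intervals join to form a map of class $\mathcal C$.

To concatenate them all, write $g_I=f\circ h_I$, where $h_I:[0,\tau_I]\to v^{-1}(I)$ is an increasing homeomorphism. Let $\nu$ be the sum of the images of Lebesgue measure under the maps $h_I$, plus $\sum\tau_I$ times Lebesgue measure on $v^{-1}(\{\text{pauses}\})$. This measure is nonatomic and has mass $T\le2\sum\tau_I$. It is positive on every nondegenerate interval, because $S$ is nowhere dense.

Let $h$ be the inverse of $t\mapsto\nu([0,t])$. Then $g=f\circ h$ agrees on each $T_I$ with a translate of $g_I$. If there are no pauses, then $T=\sum\tau_I$, so $|Z|=0$. ∎

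**Lemma 5.** In Lemma 4, suppose that $\mathcal C\subset C^m$ for some $m\ge1$, and that $\sup_{T_I}\|g^{(j)}\|\to0$ as $I\to\infty$ for $1\le j\le m$. Then $g\in C^m[0,T]$, and $g',\dots,g^{(m)}$ vanish on $Z$.

*Proof.* Put $g_j=g^{(j)}$ off $Z$ and $g_j=0$ on $Z$. A finite union of intervals $T_I$ is compact and disjoint from $Z$. Hence the hypothesis makes each $g_j$ continuous.

Let $z\in Z$. Since $|S|=0$,
$$\|g(t)-g(z)\|\le|\sigma(t)-\sigma(z)|=\int_{[z,t]}\|g_1\|=o(|t-z|).$$
Thus $g'=g_1$ everywhere.

Now let $1\le j<m$ and $t\notin Z$. Let $z'$ be the point of $Z\cap[z,t]$ nearest to $t$. The mean value inequality on $[z',t]$ gives
$$\|g_j(t)\|\le|t-z|\sup_{[z,t]}\|g_{j+1}\|=o(|t-z|).$$
Hence $g_j'(z)=0$, and $g_j'=g_{j+1}$ everywhere. ∎

We also use an elementary fact about series:

**(W)** If the numbers $b_I>0$ are summable, there are weights $\omega_I\ge1$ with $\omega_I\to\infty$ and $\sum\omega_Ib_I\le2\sum b_I$.

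## 5. Proofs of Theorems A and B

Proposition 2 gives necessity in both theorems, and the lower bound in Theorem A.

**Sufficiency for $C^{k,\alpha}$.** Apply Lemma 4 to $\mathcal W_s$ with $\tau_I=|I|^{1/s}$. By (9), $T\le12\mu_s([0,L])$. By (10),
$$\sup_{T_I}\|g^{(j)}\|\le B_s\tau_I^{s-j}\to0\quad(1\le j\le k),\qquad [g]_{s,T_I}\le B_s.$$
Lemma 5 shows that $g\in C^k$ and that its derivatives up to order $k$ vanish on $Z$.

Let $t<t'$. If $[t,t']$ lies in the union of two neighbouring intervals $T_I$, then
$$\|g^{(k)}(t)-g^{(k)}(t')\|\le2B_s|t-t'|^\alpha.$$
Otherwise we claim that $\|g^{(k)}(t)\|\le2B_s|t-t'|^\alpha$. This is clear if $t\in Z$. If $t\in T_I$, then the right neighbour $T_{I'}$ lies in $[t,t']$. With $q$ their common endpoint,
$$\|g^{(k)}(t)\|\le B_s|t-q|^\alpha+\|g^{(k)}(q)\|\le B_s|t-q|^\alpha+B_s\tau_{I'}^\alpha,$$
which proves the claim. The same bound holds at $t'$. Hence $[g]_s\le4B_s$.

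**Sufficiency for $C^n$.** Use $\mathcal W_n$ and $\tau_I=\omega_I|I|^{1/n}$, with weights from (W). Then $T\le24\mu_n([0,L])$, and
$$\sup_{T_I}\|g^{(j)}\|\le B_n\omega_I^{-n}\tau_I^{n-j}\to0\qquad(1\le j\le n).$$
By Lemma 5, $g\in C^n$ and $[g]_n\le B_n$.

In both cases $g^{(j)}(0)=0$ for $1\le j\le k$. Therefore $\|g(T\,\cdot)\|_{s,[0,1]}\le CT^s$. This gives the upper bound and completes the proof of Theorem A. ∎

**Sufficiency for $C^\infty$.** Let $W_1,W_2,\dots$ be the maximal closed dyadic subintervals of $[0,L]$ with $2|W_i|\le\operatorname{dist}(W_i,S)$. Since $\rho_n\le\operatorname{dist}(\cdot,S)$, each $W_i$ is a finite union of members of $\mathcal W_n$, for every $n$.

Put $\lambda_n=nB_n$. Because $\sum_i\mu_n(W_i)<\infty$, we can choose $1=N_2<N_3<\cdots$ such that
$$\lambda_n\sum_{i\ge N_n}\mu_n(W_i)\le2^{-n}\qquad(n\ge3).$$
For $N_n\le i<N_{n+1}$, divide $W_i$ into its members $I$ of $\mathcal W_n$, and set
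$$s(I)=n,\qquad\tau_I=\lambda_n|I|^{1/n}.$$
This is a tame partition with $s(I)\to\infty$. By (9), $\sum\tau_I<\infty$.

For $j\le n=s(I)$, the parametrization from Lemma 4 satisfies
$$\sup_{T_I}\|g^{(j)}\|\le B_n\lambda_n^{-n}\tau_I^{n-j}\le\tau_I^{n-j}/n.$$
For each fixed $j$ this tends to zero as $I\to\infty$. Lemma 5 therefore applies for every $m$, which proves Theorem B. ∎

## 6. Proof of Theorem C

Put $m=n-1$, $\beta=m/n$ and $\mu=\mu_m$. We prove that the following are equivalent.

**(a)** $f$ has a $D^n$ parametrization.

**(b)** The measure $\mu$ is finite, and there is a continuous strictly increasing $\Theta:[0,1]\to\mathbb R$ such that, for all but countably many $z\in v^{-1}(S)$,
$$\mu\big(v([z,t])\big)^\beta=O(|\Theta(t)-\Theta(z)|)\qquad(t\to z).$$

**(c)** The condition in Theorem C holds.

**(a) ⇒ (b).** Let $g=f\circ h\in D^n[0,1]$. Proposition 2 shows that $\mu$ is finite.

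All but countably many points of $\sigma^{-1}(S)$ are accumulation points of this set. At such a point $u$, zeros of $g'$ accumulate, by (5). Taylor's formula with Peano remainder, applied to $g'$, forces
$$g'(u)=\dots=g^{(n)}(u)=0.$$
For short intervals $J$ with endpoint $u$, we thus have $\operatorname{diam}g(J)=O(|J|^n)$ and $[g]_{m,J}=O(|J|)$. Proposition 2 gives $\mu(\sigma(J))^\beta=O(|J|)$. Take $\Theta=h^{-1}$.

**(b) ⇒ (c).** The sets
$$P_i=\{z\in v^{-1}(S):\ \mu(v([z,t]))^\beta\le i|\Theta(t)-\Theta(z)|\text{ for all }t\in[0,1]\}$$
are closed, because $\mu$ is finite and nonatomic. They cover all but countably many points of $v^{-1}(S)$. Put $E_i=v(P_i)\cup\{0,L\}$.

With at most two exceptions, a component $(x,x')$ of $[0,L]\setminus E_i$ has both endpoints in $v(P_i)$. For such a component, let $z=\max(P_i\cap v^{-1}(x))$ and $z'=\min(P_i\cap v^{-1}(x'))$. Then
$$\mu((x,x'))^\beta\le i\big(\Theta(z')-\Theta(z)\big).$$
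The intervals $(z,z')$ are disjoint, so (2) holds. Cover each of the countably many remaining points $x\in S$ by the set $\{0,x,L\}$.

**(c) ⇒ (a).** Use the partition $\mathcal W_m$. Define
$$\delta_i(x)=\min_{a\in E_i}\mu([a,x]),\qquad\delta_i(I)=\min_{x\in I}\delta_i(x).$$
Every interval joining $I$ to $S$ contains a neighbour of $I$. By (9), $\delta_i(I)\ge\mu(I)/18$, and hence $\delta_i(x)\le19\delta_i(I)$ on $I$.

Put $b_{i,I}=\mu(I)\delta_i(I)^{-1/n}$. With $J$ ranging over the components of $[0,L]\setminus E_i$,
$$
\sum_Ib_{i,I}\le C\int\delta_i^{-1/n}\,d\mu
=2C\sum_J\int_0^{\mu(J)/2}u^{-1/n}\,du
\le C'\sum_J\mu(J)^\beta<\infty.
$$
Choose $c_i>0$ with $\sum_ic_i\sum_Ib_{i,I}<\infty$. By (W), there are weights $\omega_I\to\infty$ for which the times
$$\tau_I=\omega_I\sum_ic_ib_{i,I}$$
are summable. Let $g$ be given by Lemma 4. For every $i$, (9) and (10) give
$$
\sup_{T_I}\|g^{(m)}\|\le B_m|I|\tau_I^{-m}\le C(\omega_Ic_i)^{-m}\delta_i(I)^\beta. \tag{11}
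$$
Taking $i=1$ shows that $|I|\tau_I^{-m}\to0$. Hence $|I|\tau_I^{-j}\to0$ for all $j\le m$. By Lemma 5, $g\in C^m$ and $g',\dots,g^{(m)}$ vanish on $Z$. Since $g\in D^n$ off $Z$, it remains to differentiate $g^{(m)}$ at a point $z\in Z$.

Choose $i$ with $\sigma(z)\in E_i$. Let $t\in T_I$, and let $b$ be the $\mu$-measure of the gap between $\sigma(z)$ and $I$. Then $b\ge\delta_i(I)$. The partition intervals $I'$ in this gap have total $\mu$-measure $b$, and each satisfies $\delta_i(I')\le b$. Consequently,
$$
|t-z|\ge\sum_{I'}\tau_{I'}\ge c_ib^{-1/n}\sum_{I'}\mu(I')=c_ib^\beta\ge c_i\delta_i(I)^\beta.
$$
Combining this with (11) gives
$$\|g^{(m)}(t)\|\le Cc_i^{-n}\omega_I^{-m}|t-z|.$$
As $t\to z$ outside $Z$, we have $\omega_I\to\infty$. Since $g^{(m)}=0$ on $Z$, it follows that $g^{(n)}(z)=0$. ∎

In each construction of Sections 5 and 6, Lemmas 4 and 5 give $\{g'=0\}=Z$, and $|Z|=0$ when there are no pauses. This proves the assertion made after Theorem C.

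## 7. Proof of Theorem D

Put $f=(f_1,\dots,f_d)$, and use maximum norms on $\mathbb R^d$ and $\mathbb R^2$. Each $f_i$ has bounded variation, so $f$ has finite length. We may assume that $f$ is nonconstant and, after reflections, that each $h_{ij}$ is increasing.

Fix an exponent $s$ for $\mathcal C$. Transfer the invariants of $f$ to $[0,1]$ by setting
$$\Sigma=v^{-1}(S),\qquad r=\rho_s\circ v,\qquad \ell=dv,\qquad dM=r^{1/s-1}\,d\ell.$$
Thus $\ell$ is the length measure, and $M(J)=\mu_s(v(J))$ for intervals $J$.

Define $\Sigma_{ij},r_{ij},\ell_{ij},M_{ij}$ in the same way for the plane curve $(f_i,f_j)$. For a constant pair, put $\Sigma_{ij}=[0,1]$ and $\ell_{ij}=M_{ij}=0$. Let $\ell_i$ be the variation measure of $f_i$. By Proposition 2, each $M_{ij}$ is finite. In particular, $\ell_{ij}(\Sigma_{ij})=0$.

At $t\notin\Sigma_{ij}$, a chart gives the pair $(f_i,f_j)$ a nonzero tangent vector $(p,q)$, unique up to a positive factor. Say that $f_i$ *dominates* $f_j$ at $t$ if $|q|\le|p|$.

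**Step 1.** *Suppose that, for every $j\ne i$, we have $t\notin\Sigma_{ij}$ and $f_i$ dominates $f_j$ at $t$. Then*
$$
r(t)\ge c\min_{j\ne i}r_{ij}(t)>0. \tag{12}
$$

Dilate so that the minimum equals $2$. By (3), each pair $(f_i,f_j)$ has a chart $G=(P,Q)$ with $\|G\|_s\le C$. It is defined within distance $1/2$ of the coordinate $y_0$ corresponding to $t$. Domination gives $|P'(y_0)|=\|G'(y_0)\|\ge1$. Hence $|P'|\ge1/2$ within distance $2c_0$ of $y_0$, where $c_0=c_0(s)>0$.

It follows that $f_i$ maps an open interval $J\ni t$ homeomorphically onto
$$Y=(f_i(t)-c_0,\ f_i(t)+c_0).$$
On $J$ we have $f_j=\phi_j\circ f_i$, where $\phi_j=Q\circ P^{-1}\in\mathcal C$ and $\|\phi_j\|_{s,Y}\le C$ by (E2). The interval $J$ does not depend on $j$, since it is the component of $f_i^{-1}(Y)$ containing $t$.

Put $\phi_i(y)=y$. After reversing $y$ if necessary, $(\phi_1,\dots,\phi_d)$ parametrizes $f|_J$ with speed at least $1$ and with $\|\cdot\|_s\le C$. Lemma 1 now gives (12).

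**Step 2.** *We have*
$$
M\le C\sum_{i\ne j}M_{ij}. \tag{13}
$$

Since $\|F'\|=1$ almost everywhere, the sets
$$Y_i=\{t:\ F_i'(v(t))\text{ exists and has absolute value }1\}$$
cover $\ell$-almost all of $[0,1]$. We have $d\ell_i=|F_i'\circ v|\,d\ell$ and $\ell_i\le\ell_{ij}\le\ell$, so these three measures agree on $Y_i$. Thus $\ell$-almost every $t\in Y_i$ lies outside all the sets $\Sigma_{ij}$, $j\ne i$.

At such a point $f_i$ dominates every $f_j$, because
$$|f_j(u)-f_j(t)|\le|v(u)-v(t)|=(1+o(1))|f_i(u)-f_i(t)|\qquad(u\to t).$$
Hence (12) gives $r^{1/s-1}\le C\sum_{j\ne i}r_{ij}^{1/s-1}$ at $\ell$-almost every point of $Y_i$. This proves (13).

By Theorems A and B, Theorem D follows for $C^{k,\alpha}$, $C^n$ and $C^\infty$.

**Step 3: the class $D^n$.** We verify condition (b) of Section 6. Finiteness follows from (13). Let $\Theta$ be the sum of the functions that (b) provides for the nonconstant pairs. Fix $z\in\Sigma$ outside their countable exceptional sets.

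Call a measure $\nu$ *small* if $\nu([z,t])^\beta=O(|\Theta(t)-\Theta(z)|)$ as $t\to z$. Finite sums of small measures are small. There are two cases for each pair.

- If $z\in\Sigma_{ij}$, then $M_{ij}$ is small. Since $r_{ij}$ is bounded, $\ell_i$ and $\ell_j$ are also small. (For a constant pair all three measures vanish.)
- If $z\notin\Sigma_{ij}$, then near $z$ the measure $M_{ij}$ is at most a constant multiple of $\ell_i+\ell_j$.

By (13), it therefore suffices to show that every $\ell_i$ is small.

Suppose that $\ell_i$ is not small. Then $z\notin\Sigma_{ij}$ for all $j\ne i$. Since $r(z)=0$, Step 1 gives an index $j$ such that $f_i$ does not dominate $f_j$ at $z$. By continuity of the tangent, $\ell_i\le\kappa\ell_j$ near $z$ for some $\kappa<1$. Thus $\ell_j$ is not small either.

Repeating this argument produces a cycle of indices. For an index $p$ on the cycle, $\ell_p\le\kappa'\ell_p$ near $z$ with $\kappa'<1$. So $\ell_p$ vanishes near $z$, although it is not small. This contradiction completes the proof. ∎

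## 8. Other forms of the criterion, and examples

### Hilbert spaces

Let $R_s(x)$ be the supremum of those $r>0$ for which $(x-r,x+r)\subset(0,L)$ has no pauses, $F\in\mathcal C$ on this interval, and $[F]_{s,(x-r,x+r)}\le r^{1-s}$.

**Proposition 6.** If $X$ is a Hilbert space, then $cR_s\le\rho_s\le CR_s$. Hence $R_s$ may replace $\rho_s$ in Theorems A–C, and (1) holds.

*Proof.* Suppose $0<r<R_s(x)$, and dilate so that $r=1$. On $(x-1,x+1)$ we have $\|F'\|=1$, and $\|F\|_s\le C$ by (E1). Lemma 1 gives $\rho_s(x)\ge c$.

Conversely, suppose $0<r<\rho_s(x)$, and again dilate so that $r=1$. The chart of $(x-1,x+1)$ satisfies (3). The function $\phi=(\xi F)^{-1}$ has derivative $\langle G',G'\rangle^{1/2}\in[1,2]$. By the chain rule, $\phi\in\mathcal C$ and $\|\phi\|_s\le C$. So $F=G\circ\phi^{-1}\in\mathcal C$ and $[F]_s\le C$ on this interval. Hence $R_s(x)\ge c$. ∎

### A fractional variation

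The criteria in [LP] and [DZ1] are stated as fractional variations. Ours has such a form too. Let $V_s$ be the supremum of $\sum|I|^{1/s}$ over finite disjoint families of open intervals $I\subset(0,L)$ that are not tame.

**Proposition 7.** $V_s\le\mu_s([0,L])\le4s\,(V_s+L^{1/s})$.

*Proof.* If $I$ is not tame, then $\rho_s\le|I|$ on $I$. So $\mu_s(I)\ge|I|^{1/s}$, which gives the first inequality.

For the second, fix $\varepsilon>0$. Put $r_x=\rho_s(x)+\varepsilon$ and $I_x=(x-r_x,x+r_x)$. Since $\rho_s$ is $1$-Lipschitz,
$$\int_{I_x\cap[0,L]}(\rho_s+\varepsilon)^{1/s-1}\le2s\,r_x^{1/s}.$$
Take a minimal finite cover of $[0,L]$ by intervals $I_x$. At most two of its members contain $0$ or $L$. The others lie in $(0,L)$, are not tame, and can be split into two families of disjoint intervals. Hence
$$\int_0^L(\rho_s+\varepsilon)^{1/s-1}\le4s\big(V_s+(L+\varepsilon)^{1/s}\big).$$
Let $\varepsilon\to0$. ∎

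### Real functions

If $X=\mathbb R$, every chart has $G(y)=\pm y$. The set $S$ is the image under $v$ of the set of points of varying monotonicity of $f$, and $\rho_s=\operatorname{dist}(\cdot,S)$. The criterion in Theorem A becomes
$$|S|=0\quad\text{and}\quad\sum_J|J|^{1/s}<\infty,$$
where $J$ ranges over the components of $[0,L]\setminus S$. This is Lebedev's criterion in arc-length form.

Here $S$ does not depend on $\mathcal C$. So a real function with a $C^n$ parametrization for every $n$ has a $C^\infty$ parametrization. The next example shows that this fails in the plane.

### Every finite order, but not $C^\infty$

Let $(q_j)$ be a dense sequence of distinct points in $(0,1)$, and put
$$\phi(t)=\sum_{j\ge1}\frac{2^{-j}}{j!}(t-q_j)_+^j.$$
For each $n$, the function $\phi$ is $C^n$ on each closed interval into which $q_1,\dots,q_n$ divide $[0,1]$. Stopping smoothly at these points gives a $C^n$ parametrization of $(t,\phi(t))$.

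However, $\phi$ is not $C^j$ near $q_j$, so it is $C^\infty$ on no interval. Any $C^\infty$ parametrization of its graph would have a first coordinate with nonzero derivative somewhere. The inverse function theorem would then make $\phi$ smooth on an interval. Thus it is essential that Theorem B uses $C^\infty$ charts.

### Pairs are needed in Theorem D

Let $\phi$ be continuous, strictly increasing, and $C^1$ on no interval. Each of $t$ and $\phi(t)$ becomes affine after its own change of variable. By the same inverse function argument, no common change of variable makes both $C^1$.
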